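\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\dd}{\mathrm d}
\newcommand{\dM}{{\partial M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An Index Shift of Optimal Order between the Buckling\\ and Dirichlet Spectra on Differential Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the buckling eigenvalues $\Lambda_{k,p}$ with the Dirichlet eigenvalues $\lambda_{k,p}$ on $p$-forms in dimension $n\ge2$. For every smooth bounded domain in $\R^n$, or in a complete simply connected manifold of negative curvature, we find $c>0$ such that $\lambda_{k+\lfloor ck^{1-1/n}\rfloor,p}<\Lambda_{k,p}$ for all $k$. The exponent is optimal, and nothing is assumed about periodic billiard trajectories. In particular, Payne's conjecture $\lambda_{k+1}\le\Lambda_k$ holds on each such domain with at most finitely many exceptions. On an arbitrary bounded Euclidean open set, we give an explicit lower bound for $\Lambda_k-\lambda_k$ and deduce the conjecture for a set of indices of density one. On circular domains we prove it for all indices.
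\end{abstract}

\section{Introduction}

Let $(M^n,g)$, $n\ge2$, be a compact connected Riemannian manifold with nonempty smooth boundary and inner unit normal $\nu$. With $\Delta=\dd\delta+\delta\dd$ acting on $p$-forms, we study the Dirichlet problem
\[
\Delta\omega=\lambda\omega\ \text{ on }M,\qquad \omega=0\ \text{ on }\dM,
\]
and the buckling problem
\[
\Delta^2\omega=\Lambda\Delta\omega\ \text{ on }M,\qquad \omega=\nabla_\nu\omega=0\ \text{ on }\dM.
\]
Their eigenvalues, listed with multiplicity, are written
\[
0<\lambda_{1,p}\le\lambda_{2,p}\le\cdots\qquad\text{and}\qquad 0<\Lambda_{1,p}\le\Lambda_{2,p}\le\cdots.
\]
We omit $p$ in the case of functions.

In 1955, Payne \cite{Pa} obtained $\lambda_2\le\Lambda_1$ for planar domains; his proof was completed by Friedlander \cite{F04}. The statement that
\begin{equation}\label{payne}
\lambda_{k+1}\le\Lambda_k
\end{equation}
for all $k$ on bounded Euclidean domains is known as Payne's conjecture. Liu \cite{Liu} proved $\lambda_k<\Lambda_k$ on manifolds. Buoso, Luzzini, Provenzano and Stubbe \cite{BLPS} showed that \eqref{payne} is false on an interval for every even $k$. Recently, Levitin and Polterovich \cite{LP} proved \eqref{payne} on planar domains and some flat manifolds when $k$ is odd or $\Lambda_k=\Lambda_{k+1}$. We rely for this on the account of Buoso and Lotoreichik \cite{BL}, who record the even case as open and give counterexamples on cylinders and hemispheres.

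The buckling problem on forms was introduced by El Chami, Ginoux, Habib, Makhoul and Raulot \cite{E}. They compared its first eigenvalue with those of several other problems \cite[Theorems 3.3 and 3.5]{E}, and obtained
\begin{equation}\label{old}
\lambda_{1,p}<\Lambda_{1,p}\qquad\text{and}\qquad\lambda_{k,p}\le\Lambda_{k,p}.
\end{equation}
They left open whether equality can occur for $k\ge2$, see \cite[Corollary 3.7 and Remark 3.9]{E}.

Our main result, Theorem \ref{main}, replaces \eqref{old} by
\begin{equation}\label{new}
\lambda_{k+\lfloor c\,k^{1-1/n}\rfloor,\,p}<\Lambda_{k,p}\qquad\text{for all }k\ge1\text{ and }0\le p\le n,
\end{equation}
with $c=c(M)>0$. It applies to every smooth bounded domain in $\R^n$ or in a complete simply connected manifold of negative sectional curvature. Thus \eqref{payne} holds there for all large $k$, of either parity and in every dimension $n\ge2$. The ball shows that the exponent cannot be increased.

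For Euclidean domains, a shift of this order would follow from two-term Weyl laws for both spectra. The law for the buckling problem is conjectured in \cite{BLPS} and verified there for balls and intervals. The usual route to such laws requires periodic billiard trajectories to have measure zero \cite{SV}. Our proof needs only one finite piece of trajectory which turns by more than $2\pi$ without repeating itself.

In Section \ref{s2}, we reduce the comparison to the construction of suitable solutions of $\Delta v=tv$. This step already shows that \eqref{old} is strict for every $k$ and every $M$. In Section \ref{s3}, we find the required trajectory with the help of Fenchel's theorem. In Section \ref{s4}, we build the solutions from Gaussian beams and prove \eqref{new}. We then turn to Euclidean open sets with no boundary regularity. For these we prove \eqref{payne} for a set of indices of density one (Theorem \ref{rough}), and for all indices under a circular symmetry (Theorem \ref{sym}).

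The constant in \eqref{new} is not explicit, and we do not settle Payne's conjecture for the finitely many remaining indices of a general smooth domain.

\section{The buckling problem and the Helmholtz equation}\label{s2}

We fix $p$ and use complex-valued forms. The $L^2(M)$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and a subscript $\dM$ indicates those of $L^2(\dM)$. Write the Weitzenb\"ock formula as $\Delta=\nabla^*\nabla+W$, and set
\[
a(u,v)=(\nabla u,\nabla v)+(Wu,v),\qquad q_t(u,v)=a(u,v)-t(u,v).
\]
We abbreviate $a(u,u)$ to $a(u)$, and likewise for other Hermitian forms. For $u\in H^2$ and $v\in H^1$, Green's formula reads
\begin{equation}\label{green}
q_t(u,v)=((\Delta-t)u,v)-(\nabla_\nu u,v)_\dM.
\end{equation}
The Dirichlet realization $H$ of $\Delta$ has domain $\{u\in H^1_0:\Delta u\in L^2\}$. It is positive, so $a$ is coercive on $H_0^1$. The $\Lambda_{k,p}$ are the min--max values of $\|\Delta u\|^2/a(u)$ on $H^2_0$, see \cite[Section 2]{E}. For $t>0$, put
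\[
N^D(t)=\#\{k:\lambda_{k,p}<t\},\qquad N^B(t)=\#\{k:\Lambda_{k,p}\le t\}.
\]

For $v\in H^1$, let $h_v$ be the solution of $\Delta h_v=0$ with $v-h_v\in H^1_0$. It minimizes $a$ among forms with the boundary values of $v$. Applying \eqref{green} with $t=0$ to $H^{-1}h_v$ and $h_v$, and using elliptic regularity, gives $\|h_v\|\le C\|v\|_\dM$. Hence
\begin{equation}\label{hlow}
a(h_v)\ge-C\|v\|_\dM^2 .
\end{equation}

\subsection{A comparison criterion}

Enlarging a sum of eigenspaces by solutions of the Helmholtz equation is an idea from the comparison of Dirichlet and Neumann spectra \cite{F91,Fi,SF}. The form $S_t$ below represents the difference of the Dirichlet-to-Neumann maps at $t$ and at $0$. Its link with buckling is familiar from the theory of the Krein Laplacian \cite{AGMST}.

\begin{Lemma}\label{crit}
Let $t>0$ and $m\ge0$. Suppose that the Hermitian form
\[
S_t(v)=q_t(v)-a(h_v)
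\]
is positive definite on an $m$-dimensional space $V\subset H^1$ of solutions of $\Delta v=tv$. Then $N^D(t)\ge N^B(t)+m$. In particular, $\lambda_{k,p}<\Lambda_{k,p}$ for all $k$ on any $M$.
\end{Lemma}

\begin{proof}
Consider the Hermitian form $Q(u,u')=((H-t)u,Hu')$ on the domain of $H$. It is nonpositive on the span $E\subset H^2_0$ of the buckling eigenforms with eigenvalue at most $t$.

For $v\in V$, put $h=h_v$ and $w=v-h$. Then $w$ lies in the domain of $H$, with $Hw=tv$ and $(H-t)w=th$. Thus $Q(w,u)=t(h,\Delta u)=0$ for $u\in H_0^2$. Since $a(h,w)=0$, we have
\[
t(v,w)=a(v,w)=a(v)-a(h).
\]
Hence $t(v,h)=-S_t(v)$ and $Q(w)=-tS_t(v)$. Consequently,
\[
Q(u+w)=Q(u)-tS_t(v)\le0\qquad(u\in E,\ v\in V).
\]

Assume that $u+w$ is orthogonal to all Dirichlet eigenforms with eigenvalue less than $t$. The spectral theorem gives $Q(u+w)\ge0$, with equality only if $(H-t)(u+w)=0$. So $v=0$ and $\Delta u=tu$. As $u\in H_0^2$, its extension by zero solves the same equation across $\dM$, and unique continuation \cite{Ar} gives $u=0$. Projecting $u+w$ therefore embeds $E\oplus V$ into a space of dimension $N^D(t)$. The last assertion is the case $m=0$, $t=\Lambda_{k,p}$.
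\end{proof}

\subsection{Correcting approximate solutions}

We regard $M$ as a domain in a slightly larger manifold and consider the following condition.
\begin{itemize}
\item[(C)] There is a smooth function on $M$ whose Hessian is positive definite everywhere.
\end{itemize}
The next estimate is a standard application of Rellich's multiplier method.

\begin{Lemma}\label{solve}
Assume {\rm(C)}. For large $\kappa$ there is a linear map $R_\kappa\colon L^2\to H^1$ such that $r=R_\kappa F$ satisfies $(\Delta-\kappa^2)r=F$ and
\[
\kappa\|r\|+\|\nabla r\|+\kappa^{1/2}\|r\|_\dM\le C\|F\|,
\]
with $C$ independent of $\kappa$.
\end{Lemma}

\begin{proof}
Extend the function in (C) to a function $\phi$ with uniformly positive Hessian on a relatively compact open neighborhood $O$ of $M$. The operator $X=\nabla_{\operatorname{grad}\phi}-\frac12\Delta\phi$ is skew-symmetric. Let $u$ be smooth with compact support in $O$, and put $f=(\Delta-\kappa^2)u$. Commuting $\nabla$ with $X$ gives, with norms taken on $O$,
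\[
\re(f,Xu)=\int_O\operatorname{Hess}\phi\,(\nabla u,\nabla u)+O\bigl(\|u\|\|\nabla u\|+\|u\|^2\bigr).
\]
Hence $\|\nabla u\|\le C(\|f\|+\|u\|)$. Since $\kappa^2\|u\|^2=a(u)-(f,u)$, we obtain $\kappa\|u\|\le C\|f\|$ for large $\kappa$.

Extend $F$ by zero. The functional $(\Delta-\kappa^2)u\mapsto(u,F)$ has norm at most $C\kappa^{-1}\|F\|$. Its Riesz representative $r$ in the closure of the range depends linearly on $F$ and solves the equation in $O$. Caccioppoli's inequality then gives $\|\nabla r\|\le C\|F\|$ on $M$. Finally, $\|r\|_\dM^2\le C\|r\|\|r\|_{H^1}$.
\end{proof}

\section{Billiard paths of large total curvature}\label{s3}

A \emph{state} is a pair $z=(x,\theta)$, where $x\in\dM$ and $\theta$ is a unit vector pointing strictly into $M$. We write
\[
\theta=\xi+(\sin\alpha)\nu,\qquad \xi\in T_x\dM,\qquad \alpha=\alpha(z)\in(0,\pi/2],
\]
so that $|\xi|=\cos\alpha$. The state is \emph{normal} if $\alpha=\pi/2$. States form a manifold of dimension $2n-2$.

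Suppose that the geodesic issued from $z$ returns to $\dM$ and that its first return is transversal. We call this arc a \emph{chord}, and let $\beta(z)$ be the state obtained by reflection at its end. The billiard map $\beta$ is a diffeomorphism between open sets of states. It preserves the finite measure $\sin\alpha\,\dd\theta\,\dd x$, see \cite[Chapter 6]{CFS}. A reflection turns the direction of motion by the angle $2\alpha$. Our second condition is the following.
\begin{itemize}
\item[(B)] There are pairwise distinct states $z_j=\beta^j(z_0)$, $0\le j\le J$, such that each of the $J$ chords joining them is an embedded arc and $\sum_{j=0}^J\alpha(z_j)>\pi$.
\end{itemize}

We shall use Fenchel's theorem for polygons \cite{Mi}: the exterior angles of a closed polygon in $\R^n$ add up to at least $2\pi$, with equality only for a convex plane polygon.

\begin{Proposition}\label{bill}
Let $M$ be a smooth compact domain in $\R^n$, or in a complete simply connected $n$-manifold of negative sectional curvature, with $n\ge2$. Then {\rm(B)} and {\rm(C)} hold.
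\end{Proposition}

\begin{proof}
The squared distance to a point gives (C). All geodesics are embedded and leave $M$. Those tangent to $\dM$ depend on only $2n-3$ parameters, so they form a null set. Normal states also form a null set. Hence almost every state has an infinite orbit containing no normal state. Poincar\'e recurrence, applied to the sets $\{\alpha>1/l\}$, shows that $\sum_{j\ge0}\alpha(\beta^jz)=\infty$ for almost every $z$.

Suppose that (B) fails. The states of a nonperiodic orbit are pairwise distinct. So almost every state generates a closed polygon, with $N\ge3$ vertices in a minimal period, such that
\begin{equation}\label{short}
0<\alpha_j<\pi/2\qquad\text{and}\qquad\alpha_1+\dots+\alpha_N\le\pi .
\end{equation}
Call these states \emph{good}. They are dense.

\emph{Negative curvature.} Take a good polygon, and a point $o$ on one of its sides which is not a vertex. Join $o$ to the endpoints of the other $N-1$ sides. Each of the resulting $N-1$ triangles has angle sum at most $\pi$. The first one is nondegenerate, so its angle sum is less than $\pi$. The triangle inequality for angles, at $o$ and at the vertices, gives
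\[
\pi+\sum_{j=1}^N(\pi-2\alpha_j)<(N-1)\pi .
\]
This contradicts \eqref{short}.

In $\R^n$, Fenchel's theorem shows that every good polygon is planar and convex. We distinguish two cases.

\emph{Euclidean space, $n\ge3$.} The normal at a vertex of a good polygon lies in the plane of that polygon. By density, the endpoints $x,y$ of every chord satisfy
\[
\nu(x)\wedge\nu(y)\wedge(y-x)=0.
\]
Let $\Sigma$ be a component of the open subset of $\dM$ where the shape operator $\mathsf S=-\nabla\nu$ is positive definite. This subset is nonempty, since it contains a point farthest from the origin. A point $x\in\Sigma$ is joined by a chord to every other sufficiently close $y\in\dM$. Letting $y\to x$ in a tangent direction $e$ gives $\nu\wedge\mathsf Se\wedge e=0$.

Thus $\Sigma$ is totally umbilical. Since $n\ge3$, it is part of a round sphere. In particular $\mathsf S$ is a constant multiple of the identity on $\Sigma$, so $\Sigma$ is also closed in $\dM$ and is a whole sphere. Now $M$ contains an inner collar of this sphere. An orbit in the collar with $\alpha/\pi$ small and irrational satisfies (B), a contradiction.

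\emph{The Euclidean plane.} We first find a normal state at which $\beta$ is defined. If the curvature of $\dM$ is positive everywhere, no segment in the interior can end tangentially, and any normal state will do. Otherwise there is a boundary arc on which the curvature is less than $1/(2\operatorname{diam}M)$. On this arc, $(x,s)\mapsto x+s\nu(x)$ is a local diffeomorphism for $0<s<2\operatorname{diam}M$. By parametric transversality, almost every one of these rays is transversal to $\dM$.

Fix such a state $(x,\nu(x))$, and let $\alpha_*$ be the angle of its image under $\beta$. Let good states $(x',\theta')$ converge to $(x,\nu(x))$. Both sides of the polygon at $x'$ leave $x'$ in directions tending to $\nu(x)$. Their other endpoints $y_+$ and $y_-$ are distinct vertices, and the angles $\alpha$ there tend to $\alpha_*$.

If $\alpha_*=\pi/2$, the angles at $x',y_+,y_-$ have a sum tending to $3\pi/2$, against \eqref{short}. If $\alpha_*<\pi/2$, the direction of the next side from $y_+$ has a limit which is not parallel to $\nu(x)$. The length of that side is bounded below, because $\alpha_*>0$. But the polygon is convex, so it lies in the sector at $x'$ bounded by its two sides. The aperture of this sector tends to zero and $M$ is bounded. This is again a contradiction.
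\end{proof}

\section{Eigenvalues of the buckling and Dirichlet problems}\label{s4}

\subsection{A general estimate}

\begin{Theorem}\label{gen}
If $(M^n,g)$ satisfies {\rm(B)} and {\rm(C)}, there are $c_0,t_0>0$ such that, in every degree~$p$,
\[
N^D(t)-N^B(t)\ge c_0\,t^{(n-1)/2}\qquad\text{for all }t\ge t_0 .
\]
\end{Theorem}

Throughout the proof, $t=\kappa^2$ and $d=n-1$. We first recall two classical tools.

\emph{Wave packets.} A \emph{packet} with center $(\sigma_0,\eta)\in\R^{2d}$ is a vector-valued function
\[
w(\sigma)=\kappa^{d/4}e^{i\kappa\eta\cdot\sigma}\,G\bigl(\sqrt\kappa(\sigma-\sigma_0)\bigr),\qquad\sigma\in\R^d,
\]
where $G$ may depend on all parameters but stays in a bounded subset of the Schwartz space. The substitution $\tau=\sqrt\kappa(\sigma-\sigma_0)$ and integration by parts give, for two packets,
\begin{equation}\label{decay}
\bigl|(w,w')_{L^2(\R^d)}\bigr|\le C\bigl(1+\sqrt\kappa\,|\sigma_0-\sigma_0'|+\sqrt\kappa\,|\eta-\eta'|\bigr)^{-2d-1}.
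\end{equation}
If packets $w_l$ have centers at mutual distance at least $c\kappa^{-1/2}$, the absolute row sums of their Gram matrix are therefore bounded. Hence
\begin{equation}\label{bessel}
\Bigl\|\sum_lb_lw_l\Bigr\|_{L^2(\R^d)}^2\le C\sum_l|b_l|^2 .
\end{equation}

\emph{Gaussian beams} (see \cite{Ra} and \cite[Section 3]{DKLS}). Let $\gamma$ be an embedded unit speed geodesic arc with Fermi coordinates $(s,y)$. Prescribe a complex symmetric bilinear form $L_0$ on $\dot\gamma(0)^\perp$ with $\im L_0>0$, and a $p$-covector $A_0\neq0$ at $\gamma(0)$. Then there are a smooth complex function $\Phi$ and a smooth $p$-form $A$ near $\gamma$ such that
\begin{gather}
\Phi=s+\tfrac12L(s)(y,y)+O(|y|^3),\quad \im L(s)>0,\quad L(0)=L_0,\quad A(\gamma(0))=A_0,\notag\\
g(\dd\Phi,\dd\Phi)-1=O(|y|^4),\qquad 2\nabla_{\operatorname{grad}\Phi}A-(\Delta\Phi)A=O(|y|^2).\label{eik}
\end{gather}
Here $g$ is extended bilinearly. The form $L$ solves a Riccati equation which preserves $\im L>0$. The remaining Taylor coefficients of $\Phi$ and $A$ in $y$ solve linear ordinary differential equations along $\gamma$, for forms exactly as for functions. In particular, everything depends smoothly on the data. The role of \eqref{eik} comes from the identity
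\begin{equation}\label{wkb}
(\Delta-\kappa^2)(e^{i\kappa\Phi}A)=e^{i\kappa\Phi}\Bigl[\kappa^2\bigl(g(\dd\Phi,\dd\Phi)-1\bigr)A-i\kappa\bigl(2\nabla_{\operatorname{grad}\Phi}A-(\Delta\Phi)A\bigr)+\Delta A\Bigr].
\end{equation}

\begin{proof}[Proof of Theorem \ref{gen}]
The requirements in (B) are open in $z_0$, so we may assume that no $z_j$ is normal. Let $\U$ be a small closed coordinate ball around $z_0$. For $z\in\U$, denote by $x_j,\xi_j,\alpha_j$ the data of $\beta^j(z)$, and by $\gamma_j$ the chord from $x_{j-1}$ to $x_j$. The angles $\alpha_j$ stay in a compact subset of $(0,\pi/2)$, and
\[
\Theta=\alpha_0+\dots+\alpha_J
\]
stays above a constant larger than $\pi$. All estimates below are uniform in $z\in\U$ as $\kappa\to\infty$.

\medskip
\emph{Step 1: one beam on each chord.}
Extend the chords slightly beyond their ends. We choose $(\Phi_j,A_j)$ along $\gamma_j$ inductively, starting from any data on $\gamma_1$ which are smooth in $z$.

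At either end of a chord, the Hessian of $\Phi|_\dM$ is $L(P\cdot,P\cdot)$ plus a real multiple of the second fundamental form, this multiple being independent of $L$. Here $P\colon T\dM\to\dot\gamma^\perp$ is the orthogonal projection, which is invertible by transversality. So $L$ and the boundary Hessian determine each other, and one has positive imaginary part exactly when the other does. The incoming and outgoing directions at $x_j$ have the same tangential part $\xi_j$. After adding a real constant to $\Phi_{j+1}$, we can therefore arrange that
\begin{equation}\label{match}
\Phi_{j+1}|_\dM\text{ and }\Phi_j|_\dM\text{ agree to second order at }x_j,\qquad A_{j+1}(x_j)=A_j(x_j).
\end{equation}

Let $(\bar s,\sigma)$ be Fermi coordinates of the $j$-th chord of the reference state $z_0$. Take a thin coordinate tube $T_j$ around the extended chord. We choose it so that its end faces miss $M$ and so that it meets $\dM$ in two discs, both graphs over $\sigma$. Let $\chi(\sigma)$ equal $1$ near $0$ and vanish near the lateral boundary of $T_j$. For a thin enough tube and a small enough $\U$, we have $\chi=1$ on a fixed neighborhood of all the arcs $\gamma_j$, and $\im\Phi_j\ge c\operatorname{dist}(\cdot,\gamma_j)^2$ on $T_j$. Put
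\[
v_{j,z}=\kappa^{d/4}\chi\,e^{i\kappa\Phi_j}A_j .
\]
Restricted to $T_j\cap M$ and extended by zero, this is a smooth form on $M$.

\medskip
\emph{Step 2: bounds for superpositions.}
Let $\Sigma\subset T_j$ be a slice $\{\bar s=\text{const}\}$ or one of the two boundary discs, with coordinate $\sigma$. Let $\sigma(z)$ be the point where $\gamma_j$ crosses $\Sigma$. Let $\eta(z)$ be the differential of $\Phi_j|_\Sigma$ there, which is the restriction to $\Sigma$ of the unit covector of $\gamma_j$. The map $z\mapsto(\sigma(z),\eta(z))$ is the composition of $\beta^{j-1}$ with the geodesic flow between two transversal sections. For small $\U$ it is thus bi-Lipschitz, uniformly in $\Sigma$.

On $\Sigma$ we have
\[
\Phi_j=\text{real constant}+\eta(z)\cdot\sigma+\Psi(\sigma-\sigma(z)),
\]
where $\Psi(\sigma)=O(|\sigma|^2)$ and $\im\Psi(\sigma)\ge c|\sigma|^2$. Every $\tau$-derivative of $\kappa\Psi(\tau/\sqrt\kappa)$ is bounded by a polynomial in $|\tau|$, uniformly in $\kappa$. By \eqref{eik}, the same is true of the rescaled bracket in \eqref{wkb}. It is also true of the terms containing derivatives of $\chi$, since these vanish near $\gamma_j$. So, in a fixed frame, the restrictions to $\Sigma$ of
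\[
v_{j,z},\qquad\kappa^{-1}\nabla v_{j,z},\qquad(\Delta-\kappa^2)v_{j,z}
\]
are packets with center $(\sigma(z),\eta(z))$.

Choose a $\kappa^{-1/2}$-separated set $\U_\kappa\subset\U$ with $\#\U_\kappa\ge c\kappa^d$, which is possible since $\dim\U=2d$. With bounded coefficients $c_j=c_j(z)$ to be fixed in Step 4, define
\[
\tilde v_z=\sum_{j=1}^Jc_jv_{j,z},\qquad v_z=\tilde v_z-R_\kappa(\Delta-\kappa^2)\tilde v_z .
\]
Then $\Delta v_z=tv_z$ exactly. For $b\in\mathbb C^{\U_\kappa}$ with Euclidean norm $|b|$, put $\tilde v=\sum b_z\tilde v_z$, $v=\sum b_zv_z$ and $r=\tilde v-v$. Apply \eqref{bessel} on the discs and on the slices, integrate over $\bar s$, and sum over $j$. This gives
\[
\|\tilde v\|+\|(\Delta-\kappa^2)\tilde v\|+\|\tilde v\|_\dM+\kappa^{-1}\|\nabla\tilde v\|_\dM\le C|b| .
\]
By Lemma \ref{solve} and \eqref{green}, we have $q_t(r)=O(|b|^2)$ and $q_t(\tilde v,r)=O(\kappa^{1/2}|b|^2)$. Hence
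\begin{equation}\label{qv}
q_t(v)=-\re(\nabla_\nu\tilde v,\tilde v)_\dM+O(\kappa^{1/2}|b|^2).
\end{equation}
Also $\|v\|_\dM\le C|b|$. Together with \eqref{hlow}, this shows that
\begin{equation}\label{upper}
S_t\Bigl(\sum_{z\in\U_\kappa}b_zv_z\Bigr)\le C_1\kappa|b|^2 .
\end{equation}

\medskip
\emph{Step 3: the value of $S_t$ on one path.}
Fix $z$ and write $v_j$ for $v_{j,z}$. In normal coordinates of $\dM$ at $x_j$, let $\varphi_j$ be the second-order Taylor polynomial of the phase of a beam starting or ending at $x_j$. Let $f_j$ be $\kappa^{d/4}e^{i\kappa\varphi_j}$ times a smooth extension, supported near $x_j$, of the amplitude of that beam at $x_j$. By \eqref{match}, the choice of beam does not matter.

Write $\nabla^T$ for the covariant derivative in tangential directions, and set $\|f\|_\kappa=\|f\|_\dM+\kappa^{-1}\|\nabla^Tf\|_\dM$. After rescaling by $\sqrt\kappa$, the cubic remainder of the phase and the linear remainder of the amplitude both gain a factor $\kappa^{-1/2}$. Thus, on $\dM$,
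\begin{align*}
v_j&=f_{j-1}+f_j+O(\kappa^{-1/2})&&\text{in }\|\cdot\|_\kappa,\\
\kappa^{-1}\nabla_\nu v_j&=i\sin\alpha_{j-1}\,f_{j-1}-i\sin\alpha_j\,f_j+O(\kappa^{-1/2})&&\text{in }L^2,\\
\kappa^{-1}\nabla^Tf_j&=i\,\xi_j\otimes f_j+O(\kappa^{-1/2})&&\text{in }L^2,
\end{align*}
where $\xi_j$ is extended smoothly near $x_j$. The pairs $(x_j,\xi_j)$ are uniformly distinct. By localization and \eqref{decay}, we have $(f_j,f_l)_\dM=o(1)$ for $j\ne l$, and this remains true if a smooth weight is inserted.

Taking imaginary parts in \eqref{green} gives $\im(\nabla_\nu v_j,v_j)_\dM=O(1)$. Therefore
\[
\sin\alpha_{j-1}\|f_{j-1}\|_\dM^2=\sin\alpha_j\|f_j\|_\dM^2+o(1).
\]
The norm of $f_0$ has a positive limit, given by a Gaussian integral. We normalize the initial amplitude so that $\sin\alpha_j\|f_j\|^2_\dM\to1$ for all $j$. With the convention $c_0=c_{J+1}=0$, formula \eqref{qv} becomes
\begin{equation}\label{one}
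\kappa^{-1}q_t(v_z)=\sum_{j=0}^J\re\bigl[i(c_j-c_{j+1})\overline{(c_j+c_{j+1})}\bigr]+o(1)=\sum_{j=0}^J2\im(\bar c_jc_{j+1})+o(1).
\end{equation}

To bound $a(h_{v_z})$, we exhibit a form with the same boundary values. Let $\rho$ be the distance to $\dM$, and let $\psi(\rho)$ be a cutoff supported in a collar and equal to $1$ near $\dM$. For $\mu>0$, put $\mathcal E_\mu f=\psi(\rho)e^{-\kappa\mu\rho}f$, where $f$ is transported parallelly along the normal geodesics. Define
\[
h'=\sum_{j=0}^J(c_j+c_{j+1})\,\mathcal E_{\cos\alpha_j}f_j,\qquad e=\tilde v_z|_\dM-\sum_{j=0}^J(c_j+c_{j+1})f_j .
\]
Then $h'+\mathcal E_1e+(v_z-\tilde v_z)$ equals $v_z$ on $\dM$. Its last two terms are $O(1)$ in $H^1$, by the bound $\|\mathcal E_1e\|_{H^1}^2\le C\kappa\|e\|_\kappa^2$ and by Lemma \ref{solve}. Integration in $\rho$ gives
\[
\|\nabla\mathcal E_{\cos\alpha_j}f_j\|^2=\kappa\,\frac{|\xi_j|^2+\cos^2\alpha_j}{2\cos\alpha_j}\,\|f_j\|_\dM^2+o(\kappa)=\kappa\cot\alpha_j+o(\kappa).
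\]
The cross terms in $\|\nabla h'\|^2$ are $o(\kappa)$, and $\|h'\|^2=O(\kappa^{-1})$. Since $h_{v_z}$ minimizes $a$, we conclude from \eqref{one} that
\begin{equation}\label{disc}
\kappa^{-1}S_t(v_z)\ge\sum_{j=0}^J\Bigl(2\im(\bar c_jc_{j+1})-\cot\alpha_j\,|c_j+c_{j+1}|^2\Bigr)+o(1).
\end{equation}

\medskip
\emph{Step 4: choice of the coefficients.}
Put $s_0=0$ and $s_{j+1}=s_j+\alpha_j$, so that $s_{J+1}=\Theta$. Let
\[
Y(s)=\sin(\pi s/\Theta),\qquad Y_j=Y(s_j),\qquad c_j=(-1)^je^{-is_j}Y_j .
\]
Then $c_0=c_{J+1}=0$ and $\bar c_jc_{j+1}=-e^{-i\alpha_j}Y_jY_{j+1}$. The $j$-th term of \eqref{disc} equals
\[
\frac{2Y_jY_{j+1}-(Y_j^2+Y_{j+1}^2)\cos\alpha_j}{\sin\alpha_j}.
\]
This is the value of $\int_{s_j}^{s_{j+1}}(y^2-y'^2)\,\dd s$ at the solution of $y''+y=0$ with end values $Y_j$ and $Y_{j+1}$. Since $\alpha_j<\pi$, that solution maximizes the integral among functions with these end values. The sum in \eqref{disc} is therefore at least
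\[
\int_0^\Theta(Y^2-Y'^2)\,\dd s=\frac{\Theta^2-\pi^2}{2\Theta}.
\]
By (B), there is thus $\varepsilon>0$ such that
\begin{equation}\label{lower}
S_t(v_z)\ge\varepsilon\kappa\qquad\text{for all }z\in\U\text{ and all large }\kappa .
\end{equation}

\medskip
\emph{Step 5: counting.}
Consider the Hermitian form $b\mapsto S_t(\sum b_zv_z)$ on $\mathbb C^{\U_\kappa}$. By \eqref{lower}, its trace is at least $\varepsilon\kappa\,\#\U_\kappa$. By \eqref{upper}, its eigenvalues are at most $C_1\kappa$. So it has at least $(\varepsilon/C_1)\#\U_\kappa\ge c_0\kappa^{n-1}$ positive eigenvalues. On the span of the corresponding eigenvectors, the map $b\mapsto\sum b_zv_z$ is injective, and $S_t$ is positive definite on its image. Lemma \ref{crit} completes the proof.
\end{proof}

\subsection{Smooth domains in Euclidean and negatively curved spaces}

\begin{Theorem}\label{main}
Let $M$ be a smooth compact domain in $\R^n$, or in a complete simply connected $n$-manifold of negative sectional curvature, with $n\ge2$. There is $c>0$ such that
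\[
\lambda_{k+\lfloor c\,k^{1-1/n}\rfloor,\,p}<\Lambda_{k,p}\qquad\text{for all }k\ge1\text{ and }0\le p\le n .
\]
In particular, $\lambda_{k+1,p}<\Lambda_{k,p}$ for all but finitely many $k$. The same holds on any $M$ satisfying {\rm(B)} and {\rm(C)}.
\end{Theorem}

\begin{proof}
By Proposition \ref{bill}, Theorem \ref{gen} applies. Take $t=\Lambda_{k,p}$. Then $N^B(t)\ge k$, and $t>\lambda_{k,p}\ge c'k^{2/n}$ by Weyl's law. If $t\ge t_0$, we get $N^D(t)\ge k+ck^{1-1/n}$, which is the claim. Decrease $c$ so that the integer part vanishes for the finitely many other $k$. For those, the claim is the last assertion of Lemma \ref{crit}.
\end{proof}

\begin{Remark}
The exponent is optimal. Take the unit ball of $\R^n$ and $p=0$. Let $d_l$ be the dimension of the space of spherical harmonics of degree $l$, with $d_{-1}=0$. Let $Z_l$ be the number of zeros of the Bessel function $J_{l+n/2-1}$ in $(0,\sqrt t\,]$. The numbers of Dirichlet and buckling eigenvalues in $(0,t]$ are $\sum d_lZ_l$ and $\sum d_lZ_{l+1}$ respectively, see \cite{BLPS}. The sequence $d_l$ is nondecreasing, $Z_l\le Z_0=O(\sqrt t)$, and $Z_l=0$ for $l>\sqrt t$. So the difference of the two counts is
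\[
\sum_{l\ge0}(d_l-d_{l-1})Z_l\le d_{\lfloor\sqrt t\rfloor}Z_0=O\bigl(t^{(n-1)/2}\bigr).
\]
Since $\Lambda_k=O(k^{2/n})$, the inequality $\lambda_{k+m}\le\Lambda_k$ forces $m=O(k^{1-1/n})$ along the indices with $\Lambda_k<\Lambda_{k+1}$.
\end{Remark}

\subsection{Arbitrary bounded Euclidean open sets}

From now on $\Omega\subset\R^n$, $n\ge2$, is any nonempty bounded open set, and the eigenvalues are defined by min--max on $H^1_0(\Omega)$ and $H^2_0(\Omega)$. The spectra on $p$-forms are the scalar ones repeated $\binom np$ times, as in \cite[Proposition 3.1]{E}, so we take $p=0$.

\begin{Theorem}\label{rough}
If $\Omega$ is contained in a ball of radius $R$, then
\begin{equation}\label{gap}
\Lambda_k>\lambda_k+\tfrac18R^{-4/3}\lambda_k^{1/3}\qquad\text{for all }k\ge1 .
\end{equation}
Moreover, for all integers $m,K\ge1$,
\[
\#\{k\le K:\lambda_{k+m}\ge\Lambda_k\}\le16\,m\,(R^2\lambda_K)^{2/3}=O\bigl(mK^{4/(3n)}\bigr).
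\]
In particular, \eqref{payne} holds for a set of indices of density one.
\end{Theorem}

\begin{proof}
We use real functions and center the ball at $0$. The operator $X=x\cdot\nabla+n/2$ is skew-symmetric on $H_0^1$, so $\|Xw\|\le\|x\cdot\nabla w\|\le R\|\nabla w\|$. From $\Delta X=X\Delta+2\Delta$ and density, we obtain Rellich's identity in the form
\begin{equation}\label{rel}
q_\lambda(Xu,w)+((\Delta-\lambda)u,Xw)=2(\nabla u,\nabla w)\qquad(u\in H^2_0,\ w\in H^1_0).
\end{equation}

Put $\lambda=\lambda_k$ and $\epsilon=\Lambda_k-\lambda_k$, and let $(\phi_j)$ be an orthonormal basis of Dirichlet eigenfunctions. In the span of the first $k$ buckling eigenfunctions, choose $u$ orthogonal to $\phi_1,\dots,\phi_{k-1}$ with $\|\nabla u\|=1$. Writing $u=\sum_{j\ge k}u_j\phi_j$, we have
\begin{equation}\label{mom}
\sum_{j\ge k}\lambda_j(\lambda_j-\lambda)u_j^2\le\epsilon .
\end{equation}
So $f=(\Delta-\lambda)u$ satisfies $\|f\|^2\le\epsilon$. The Fourier transform of the zero extension of $u$ shows that $f\neq0$. Hence $\epsilon>0$.

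Let $s=\sqrt{\lambda\epsilon}$. Split $u=v+w$, where $v$ collects the terms with $\lambda_j-\lambda\le s$. By \eqref{mom},
\[
\|(H-\lambda)v\|^2\le s\epsilon/\lambda,\qquad\|\nabla w\|^2\le\epsilon/s .
\]
Identity \eqref{rel} for the pair $(u,u)$ gives $(Xu,f)=1$. Using it again for the pair $(u,w)$, we find
\[
1=(Xu,(H-\lambda)v)-(f,Xw)+2\|\nabla w\|^2\le2R\,\epsilon^{3/4}\lambda^{-1/4}+2(\epsilon/\lambda)^{1/2}.
\]
As $\Omega$ lies in a slab of width $2R$, we have $R^2\lambda\ge\pi^2/4$. If \eqref{gap} failed, the right-hand side would be at most
\[
2\cdot8^{-3/4}+2\cdot8^{-1/2}(\pi^2/4)^{-1/3}<0.95 ,
\]
which is absurd.

Now put $y_k=(R^2\lambda_k)^{2/3}\ge1$. If $\lambda_{k+m}\ge\Lambda_k$, then \eqref{gap} gives
\[
y_{k+m}>y_k\Bigl(1+\frac1{8y_k}\Bigr)^{2/3}\ge y_k+\frac1{16}.
\]
The sequence $(y_k)$ is nondecreasing, so each residue class modulo $m$ contains at most $1+16(y_K-1)\le16y_K$ such indices $k\le K$. Finally, $\lambda_K=O(K^{2/n})$ by comparison with a cube contained in $\Omega$.
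\end{proof}

\subsection{Domains with symmetry}

Under a symmetry assumption, differential forms also give access to small indices. As in \cite{Pa} and \cite[Theorem 3.5]{E}, we use first derivatives of buckling eigenforms as Dirichlet test forms. We do so in all degrees at once and compare characters.

\begin{Theorem}\label{sym}
Let $\Omega$ be invariant under a subgroup $G\subset\mathrm O(n)$ which acts freely on the unit sphere. If $\lambda_{k+1}>\Lambda_k$, then $G$ is finite and its order divides $k$. In particular, \eqref{payne} holds
\begin{enumerate}
\item for all $k$, if $\Omega\subset\mathbb C^{n/2}$ is invariant under all rotations $x\mapsto e^{i\vartheta}x$;
\item for all odd $k$, in any dimension, if $\Omega=-\Omega$;
\item for all $k$ not divisible by $m$, if $\Omega\subset\R^2$ is invariant under the rotation by $2\pi/m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $t=\Lambda_k<\lambda_{k+1}$. Let $E$ and $F$ be the spans of the buckling and Dirichlet eigenfunctions, respectively, with eigenvalue at most $t$. Both are $G$-invariant, and $\dim F\le k\le\dim E$. Let $\Pi$ be the $L^2$-orthogonal projection onto $F$, acting componentwise on forms. If $w\in H^1_0$ satisfies $q_t(w)\le0$ and $\Pi w=0$, then $w=0$.

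Put $D=\dd+\delta$, and let $u\ne0$ be a form with coefficients in $E$. Then $Du\in H_0^1$, $\|Du\|=\|\nabla u\|\neq0$ and $\|\nabla Du\|=\|\Delta u\|\le\sqrt t\,\|\nabla u\|$. Hence $q_t(Du)\le0$. Also $\|\nabla u\|^2\le\|\Delta u\|\|u\|$ gives $q_t(u)\le0$. Therefore the $G$-equivariant maps
\[
\Pi\colon E\to F,\qquad \Pi D\colon E\otimes\textstyle\bigwedge^{\rm even}\R^n\to F\otimes\bigwedge^{\rm odd}\R^n
\]
are injective. Counting dimensions, both are isomorphisms and $\dim E=k$.

Let $\chi$ be the common character of $E$ and $F$. For $\gamma\in G$, the traces of $\gamma$ on the even and odd exterior algebras differ by $\det(1-\gamma)$. Hence $\chi(\gamma)\det(1-\gamma)=0$. The action on the sphere is free, so $\chi(\gamma)=0$ for all $\gamma\neq1$, while $\chi(1)=k$.

An infinite subgroup of $\mathrm O(n)$ contains elements $\gamma\ne1$ arbitrarily close to $1$, which contradicts the continuity of $\chi$. So $G$ is finite. The $G$-invariant vectors of $E$ then form a space of dimension $|G|^{-1}\sum_\gamma\chi(\gamma)=k/|G|$, which must be an integer.
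\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} 36 (1957), 235--249.
\bibitem{AGMST} M.S. Ashbaugh, F. Gesztesy, M. Mitrea, R. Shterenberg, G. Teschl, A survey on the Krein--von Neumann extension, the corresponding abstract buckling problem, and Weyl-type spectral asymptotics for perturbed Krein Laplacians in nonsmooth domains, arXiv:1203.5713.
\bibitem{BL} D. Buoso, V. Lotoreichik, A note on the failure of Payne's inequality on manifolds with boundary, arXiv:2610.20097.
\bibitem{BLPS} D. Buoso, P. Luzzini, L. Provenzano, J. Stubbe, On the spectral asymptotics for the buckling problem, arXiv:2104.11686.
\bibitem{CFS} I.P. Cornfeld, S.V. Fomin, Ya.G. Sinai, \emph{Ergodic theory}, Springer, 1982.
\bibitem{DKLS} D. Dos Santos Ferreira, Y. Kurylev, M. Lassas, M. Salo, The Calder\'on problem in transversally anisotropic geometries, \emph{J. Eur. Math. Soc.} 18 (2016), 2579--2626.
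\bibitem{E} F. El Chami, N. Ginoux, G. Habib, O. Makhoul, S. Raulot, The buckling and clamped plate problems on differential forms, \emph{SIGMA} 22 (2026), 010, arXiv:2412.05612.
\bibitem{Fi} N. Filonov, On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator, \emph{St. Petersburg Math. J.} 16 (2005), 413--416.
\bibitem{F91} L. Friedlander, Some inequalities between Dirichlet and Neumann eigenvalues, \emph{Arch. Rational Mech. Anal.} 116 (1991), 153--160.
\bibitem{F04} L. Friedlander, Remarks on the membrane and buckling eigenvalues for planar domains, \emph{Mosc. Math. J.} 4 (2004), 369--375.
\bibitem{LP} M. Levitin, I. Polterovich, recent manuscript on Payne's conjecture, as cited in \cite{BL}.
\bibitem{Liu} G. Liu, Some inequalities and asymptotic formulas for eigenvalues on Riemannian manifolds, arXiv:0906.2043.
\bibitem{Mi} J.W. Milnor, On the total curvature of knots, \emph{Ann. of Math.} 52 (1950), 248--257.
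\bibitem{Pa} L.E. Payne, Inequalities for eigenvalues of membranes and plates, \emph{J. Rational Mech. Anal.} 4 (1955), 517--529.
\bibitem{Ra} J. Ralston, Gaussian beams and the propagation of singularities, in \emph{Studies in partial differential equations}, MAA Stud. Math. 23, 1982, 206--248.
\bibitem{SF} Yu.G. Safarov, N.D. Filonov, Asymptotic estimates of the difference between the Dirichlet and Neumann counting functions, \emph{Funct. Anal. Appl.} 44 (2010), 286--294.
\bibitem{SV} Yu. Safarov, D. Vassiliev, \emph{The asymptotic distribution of eigenvalues of partial differential operators}, Amer. Math. Soc., 1997.
\end{thebibliography}

\end{document}
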